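\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ce}{c_{\mathrm e}}
\newcommand{\cK}{c_{\mathrm K}}
\newcommand{\dd}{\mathrm d}

\title{Lipschitz partition processes with arbitrarily many blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
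\maketitle

\begin{abstract}
We determine all exchangeable, consistent Markov processes on partitions of $\N$, and on ordered partitions of $\N$, with no bound on the number of blocks and no assumption on the form of the jumps. Each is a Lipschitz partition process with a unique L\'evy--It\^o decomposition. For partitions, the components are binary coalescence, erosion, dislocation of single blocks, and a two-level paintbox that splits and merges all blocks at once. We then extend Crane's description by $k\times k$ set-valued matrices to $k=\infty$. Every such process is the projection of a Poissonian product of infinite set-valued matrices, and the matrices can be chosen exchangeable if and only if the jump measure creates no singletons.
\end{abstract}

\section{Introduction}

Markov processes on partitions of $\N$ describe how the division of a population into families changes over time. The natural requirements are exchangeability and consistency under sampling, and the classical structure theorems add a third: they prescribe the kind of jump. If blocks can only merge, one obtains the coalescents of Kingman, Pitman and Schweinsberg \cite{Kingman,Pitman,Schweinsberg}. If blocks split one at a time, one obtains Bertoin's homogeneous fragmentations \cite{Bertoin01,Bertoin06}. If every jump is of one of these two kinds, one obtains Berestycki's fragmentation--coalescence processes \cite{Berestycki}.

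Crane \cite{LPP} allowed jumps that split and merge at once, at the price of a bound $k$ on the number of classes. He built processes by applying random Lipschitz maps at Poisson times, and his main theorem \cite[Theorem~4.1]{LPP} describes the exchangeable ones by exchangeable measures on $k\times k$ set-valued matrices. He left aside unrestricted partitions and ordered partitions, noting that his description depends on the bound. The bounded case is classified completely in \cite{CP}; see \cite{GKNP} for partially exchangeable chains with finitely many types.

Without the bound, the closest result is due to Crane and Towsner \cite{CT}. They show that every exchangeable Feller process on a Fra\"iss\'e space, a class that includes our two spaces, is driven by some random Lipschitz maps. Their explicit L\'evy--It\^o decomposition, and their reduction to strongly Lipschitz (conjugation invariant) maps, assume $n$-disjoint amalgamation for every $n$. For partitions and ordered partitions, transitivity rules this out already at $n=3$. A theorem of Tsankov \cite{Tsankov} shows abstractly that infinite invariant measures for the relevant groups are induced from finite ones, but it does not identify them.

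In this paper we settle both cases left aside in \cite{LPP}. We list all exchangeable, consistent processes on each space, and we prove the matrix representation with infinitely many classes.

\subsection{Main results: Overview}

Theorem~\ref{thm:P} says that every exchangeable, consistent Markov process on partitions of $\N$ is a superposition of four mechanisms, with uniquely determined rates.
\begin{enumerate}
\item[(I)] All blocks are repainted at once. Each block independently draws a paintbox, which contains colors shared with the other blocks and colors private to that block. Its elements are painted from this box, and the color classes become the new blocks.
\item[(II)] A single block splits according to a paintbox.
\item[(III)] A single element leaves its block and becomes a singleton.
\item[(IV)] Two blocks merge.
\end{enumerate}
Theorem~\ref{thm:O} gives the corresponding list for ordered partitions. There, (IV) disappears and (III) comes in four forms. As a consequence, we find exactly which partition-valued processes can be given a consistent ordering (Corollary~\ref{cor:order}).

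Theorem~\ref{thm:M} extends the main theorem of \cite{LPP}. Every process in either list is obtained by multiplying a labeled partition by infinite set-valued matrices at Poisson times, and then forgetting the labels. The matrices can be taken exchangeable precisely when no jump turns an element of an infinite block into a singleton.

Several ideas are borrowed. Reading all jump rates from one universal state is the method of \cite{CP,CT}; see also \cite{Duchamps}. Marking blocks with uniform variables is Aldous's proof of Kingman's theorem \cite{Aldous}, and separating jumps by averaging over shifts adapts an argument of Bertoin \cite{Bertoin01}. Our ordered paintboxes combine the representations of Gnedin \cite{Gnedin} and of Jacka and Warren \cite{JW}. One of our labeling rules uses the lookdown device of Donnelly and Kurtz \cite{DK}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:jump} encodes a process by one invariant measure and gives its Poissonian construction. Section~\ref{sec:LI} classifies these measures, and Section~\ref{sec:matrix} proves the matrix representation. Section~\ref{sec:discrete} treats discrete time, and Section~\ref{sec:concl} records two further consequences.

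\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and ordered partitions}

For a countable set $S$, let $\cP_S$ be the set of partitions of $S$, regarded as equivalence relations $\sim$. Let $\cO_S$ be the set of ordered partitions, regarded as total preorders $\preceq$; the blocks are the classes of ties $\sim$, and they may have any countable order type. We write $\cX_S$ in statements that apply to both spaces. These spaces are compact in the product topology.

For an injection $\psi:S'\to S$ and $\pi\in\cX_S$, the element $\pi^\psi\in\cX_{S'}$ relates $i$ and $j$ as $\pi$ relates $\psi(i)$ and $\psi(j)$. For an inclusion we write $\pi_{|S'}$. Put $[n]=\{1,\dots,n\}$, and let $\one$ denote the partition with one block. As in \cite{LPP}, a map $F:\cX_\N\to\cX_\N$ is \emph{Lipschitz} if $F(\pi)_{|[n]}$ depends only on $\pi_{|[n]}$, for every $n$.

For an ordered partition we put $h(u,v)=1,\frac12,0$ according as $u\prec v$, $u\sim v$, $u\succ v$. Thus $h(u,v)+h(v,u)=1$, and $h(w,\cdot)$ is nondecreasing along the order.

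\subsection{Random partitions}

We use de Finetti's theorem and Ryll-Nardzewski's extension of it: an infinite sequence whose subsequences all have the same law is conditionally i.i.d.\ \cite[Theorem~1.1]{Kallenberg}. We also use two results on partitions.

Let $\Delta^\downarrow=\{s_1\ge s_2\ge\dots\ge0:\sum_i s_i\le1\}$. For $s\in\Delta^\downarrow$, let $\varrho_s$ be Kingman's paintbox law: elements independently receive color $i$ with probability $s_i$, and uncolored elements are singletons. Put $\varrho_\nu=\int\varrho_s\,\nu(\dd s)$, and let $\mathbf e$ give unit mass to each partition $\{\{n\},\N\setminus\{n\}\}$.

\begin{prop}[{Bertoin \cite[Theorem~3.1]{Bertoin06}}]\label{prop:Bertoin}
The exchangeable measures $m$ on $\cP_\N$ with $m(\{\one\})=0$ and $m(1\not\sim2)<\infty$ are exactly the measures $\varrho_\nu+c\,\mathbf e$ with $c\ge0$ and
\begin{equation}\label{eq:nu}
\nu(\{(1,0,\dots)\})=0,\qquad\int_{\Delta^\downarrow}(1-s_1)\,\nu(\dd s)<\infty .
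\end{equation}
The pair $(\nu,c)$ is unique.
\end{prop}

\begin{prop}[Gnedin \cite{Gnedin}]\label{prop:Gnedin}
For an exchangeable random element of $\cO_\N$, almost surely the limits $Y(n)=\lim_N N^{-1}\sum_{m\le N}h(m,n)$ exist, and $m\preceq n$ if and only if $Y(m)\le Y(n)$.
\end{prop}

In Gnedin's representation by uniform points and a random open set, $Y(n)$ is the midpoint of the component containing the $n$th point, or the point itself if it lies outside the open set.

\subsection{Partition-valued Markov processes}

A Markov process on $\cX_\N$ is time-homogeneous, has c\`adl\`ag paths, and is defined from every initial state. It is \emph{consistent} if its restriction to $[n]$ is a Markov chain whose rates $Q_n$ do not depend on the initial state, for every $n$. It is \emph{exchangeable} if relabeling the process started at $\pi$ by a finite permutation $\sigma$ gives, in law, the process started at $\pi^\sigma$. For exchangeable processes, consistency is equivalent to the Feller property \cite{CT}.

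By the lumping criterion for finite chains and Kolmogorov's extension theorem, exchangeable, consistent processes correspond one-to-one to families of rates $Q_n(\pi,\pi')\ge0$, $\pi\ne\pi'\in\cX_{[n]}$, such that
\begin{equation}\label{eq:rates}
Q_m(\pi^\psi,\eta)=\sum_{\pi':\,\pi'^\psi=\eta}Q_n(\pi,\pi')
\end{equation}
for every injection $\psi:[m]\to[n]$, every $\pi\in\cX_{[n]}$ and every $\eta\ne\pi^\psi$.

\section{Lipschitz processes on the unrestricted spaces}\label{sec:jump}

\subsection{The jump measure}

Let $\G=\Q\times\N$. We call $C_q=\{q\}\times\N$ a \emph{column} and $\Q\times\{n\}$ a \emph{row}. Let $\iota\in\cX_\G$ have the columns as its blocks, ordered like $\Q$ in the ordered case. Every $\pi\in\cX_{[n]}$ equals $\iota^e$ for some injection $e:[n]\to\G$.

Let $W$ be the group of maps $(q,n)\mapsto(\gamma(q),\sigma_q(n))$ of the following form. The map $\gamma$ is a bijection of $\Q$, equal to the identity outside a bounded set, and increasing in the ordered case. The $\sigma_q$ are finite permutations, all but finitely many of them trivial. Every injection $g$ of a finite set $S\subset\G$ into $\G$ with $\iota^g=\iota_{|S}$ extends to an element of $W$. For finite $S\subset\G$, put
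\[
U_S=\{\rho\in\cX_\G:\rho_{|S}\ne\iota_{|S}\}.
\]
A pair $\{u,v\}$ is \emph{altered} by $\rho$ if $\rho\in U_{\{u,v\}}$.

\begin{defn}
A \emph{jump measure} is a measure $\kappa$ on $\cX_\G$ that is invariant under $\rho\mapsto\rho^g$ for $g\in W$ and satisfies $\kappa(\{\iota\})=0$ and $\kappa(U_S)<\infty$ for all finite $S$.
\end{defn}

Put $T=\{(0,1),(0,2),(1,1)\}$ and $D=U_T$. Each pair in $\G$ is the image under $W$ of a pair in $T$. Hence every $W$-invariant measure satisfies
\begin{equation}\label{eq:D}
\kappa(U_S)\le\tbinom{\#S}{2}\,\kappa(D).
\end{equation}

\begin{prop}\label{prop:jump}
Exchangeable, consistent Markov processes on $\cX_\N$ correspond one-to-one to jump measures, through
\begin{equation}\label{eq:Qkappa}
Q_n(\iota^e,\eta)=\kappa(\rho^e=\eta),\qquad e:[n]\to\G\text{ injective},\quad\eta\ne\iota^e .
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa$ be a jump measure. Two injections with the same $\iota^e$ differ by an element of $W$, so \eqref{eq:Qkappa} defines $Q_n$. Additivity of $\kappa$ gives \eqref{eq:rates}.

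Conversely, given the rates, \eqref{eq:Qkappa} prescribes the mass of every cylinder $\{\rho_{|S}=\eta\}$ that does not contain $\iota$. By \eqref{eq:rates}, these masses are well defined, additive and unchanged by $W$. Kolmogorov's theorem gives a finite measure on each $U_S$, and these measures agree on overlaps. The sets $U_S$ cover $\cX_\G\setminus\{\iota\}$, so we obtain a unique measure $\kappa$. It is $W$-invariant by uniqueness.
\end{proof}

By \eqref{eq:Qkappa}, a jump measure is in fact invariant under every automorphism of $\iota$.

\subsection{Poissonian construction}

Fix an enumeration of $\Q$. For $\pi\in\cX_\N$, define $e_\pi(n)=(q_n,n)$ recursively, taking for $q_n$ the first rational for which $\iota^{e_\pi}$ agrees with $\pi$ on $[n]$. Put
\[
\rho*\pi=\rho^{e_\pi},\qquad\rho\in\cX_\G,\ \pi\in\cX_\N .
\]
The restriction of $e_\pi$ to $[n]$ depends only on $\pi_{|[n]}$. So $\pi\mapsto\rho*\pi$ is Lipschitz and acts on each $\cX_{[n]}$. Also, the set $S_n=\bigcup_\pi e_\pi([n])$ is finite, and the action on $\cX_{[n]}$ is trivial unless $\rho\in U_{S_n}$.

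Let $\{(t,\rho_t)\}$ be a Poisson point process with intensity $\dd t\otimes\kappa$. For each $n$, let $\Pi^{[n]}$ jump to $\rho_t*\Pi^{[n]}_{t-}$ at the atom times with $\rho_t\in U_{S_n}$, which form a discrete set. These chains are compatible, and their rates are given by \eqref{eq:Qkappa}. They therefore define the process with jump measure $\kappa$, and exhibit it as a Lipschitz partition process in the sense of \cite{LPP}. We say that it is \emph{driven by} $\kappa$.

\section{The L\'evy--It\^o decomposition}\label{sec:LI}

\subsection{Two-level paintboxes}

We begin with the invariant probability measures.

\begin{defn}[Unordered case]
A \emph{palette} is a probability measure $\theta$ on
\[
\Big\{(x,y)\in[0,1]^\N\times\Delta^\downarrow:\ \sum_cx_c+\sum_iy_i\le1\Big\}.
\]
Draw $(x^q,y^q)$, $q\in\Q$, independently from $\theta$. Each point of $C_q$ then independently receives the \emph{shared} color $c$ with probability $x^q_c$, receives the \emph{private} color $(q,i)$ with probability $y^q_i$, or remains uncolored. We write $\varrho_\theta$ for the law of the partition of $\G$ into color classes and uncolored singletons.
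\end{defn}

\begin{defn}[Ordered case]
Let $K=[0,1]\times\{-1,0,1\}\times[0,1]$. A \emph{palette} is a probability measure $\theta$ on the space of probability measures on $K$. Draw $\mu_q$, $q\in\Q$, independently from $\theta$, and give the points of $C_q$ independent marks $(X,\varepsilon,Y)$ with law $\mu_q$. We write $\varrho_\theta$ for the law of the ordered partition obtained by comparing lexicographically the keys
\begin{equation}\label{eq:key}
(X,\ \varepsilon,\ \varepsilon q,\ Y).
\end{equation}
\end{defn}

Thus, among points with the same $(X,\varepsilon)$, the old order of the columns is kept if $\varepsilon=1$, reversed if $\varepsilon=-1$, and forgotten if $\varepsilon=0$. In both cases $\varrho_\theta$ is $W$-invariant. It is also \emph{dissociated}, meaning that its restrictions to disjoint sets of columns are independent. Let $\cE$ be the set of all laws $\varrho_\theta$.

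The following lemma is the two-level case of hierarchical exchangeability; compare \cite{AP,CT2}.

\begin{lemma}\label{lem:dF}
Let $(Z_u)_{u\in\G}$ take values in a compact metric space and have a $W$-invariant law. There are random probability measures $\mu_q$ and $\Theta$ such that, given $\Theta$, the $\mu_q$ are i.i.d.\ with law $\Theta$, and, given all of these, the $Z_{(q,n)}$ are independent with laws $\mu_q$. In particular, given $\Theta$, entries from distinct columns are independent with law $\bar\mu=\int\mu\,\Theta(\dd\mu)$.
\end{lemma}

\begin{proof}
The law of $Z$ is invariant under permutations of each column separately. By de Finetti's theorem, the empirical measure of column $q$ converges to some $\mu_q$, and given all the $\mu_q$ the entries are independent with these laws. The law of $(\mu_{q_1},\dots,\mu_{q_r})$ is the same for all $q_1<\dots<q_r$. By Ryll-Nardzewski's theorem, the family $(\mu_q)$ is conditionally i.i.d.
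\end{proof}

\begin{prop}\label{prop:paint}
Every $W$-invariant probability measure on $\cX_\G$ is a mixture of elements of $\cE$.
\end{prop}

\begin{proof}
Let $\rho$ have the given law.

\emph{Unordered case.} Attach independent uniform variables to the blocks of $\rho$, and let $Z_u$ be the variable attached to the block of $u$. Then $Z$ has a $W$-invariant law, and almost surely $u\sim v$ if and only if $Z_u=Z_v$. Apply Lemma~\ref{lem:dF} and condition on $\Theta$. Let $z_1,z_2,\dots$ be the atoms of $\bar\mu$. Put $x^q_c=\mu_q(\{z_c\})$, with $x^q_c=0$ if there is no $c$th atom, and let $y^q$ list the masses of the other atoms of $\mu_q$ in decreasing order. The pairs $(x^q,y^q)$ are i.i.d., with law $\theta$, say. Almost surely, entries in distinct columns coincide only at atoms of $\bar\mu$, and entries in $C_q$ coincide only at atoms of $\mu_q$. So the conditional law of $\rho$ is $\varrho_\theta$.

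\emph{Ordered case.} Put $w_l=(l,1)$ for $l\in\mathbb Z$. For $u\in C_q$, Ryll-Nardzewski's theorem applies to each of the sequences $(h(w_l,u))_{l>q}$ and $(h(w_l,u))_{l<q}$. Hence
\[
X(u)=\lim_{N\to\infty}\frac1{2N}\sum_{0<|l|\le N}h(w_l,u)
\]
exists almost surely. The function $X$ is nondecreasing along $\rho$. Its definition commutes with $W$, because an element of $W$ moves only finitely many $w_l$. It remains to describe $\rho$ on each level set of $X$.

Suppose that $X(u)=X(v)$. One of the functions $h(\cdot,u)$, $h(\cdot,v)$ dominates the other, so the set of $l$ with $h(w_l,u)\ne h(w_l,v)$ has density zero. By invariance, the probability of
\[
\{X(u)=X(v),\ h(w,u)\ne h(w,v)\}
\]
is the same for all $w$ in columns to the right of both $u$ and $v$. Averaging over $w=w_l$ shows that it is zero. The same holds on the left. Therefore, almost surely, any three points $u,v,w$ in strictly increasing columns and in the same level set satisfy
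\begin{equation}\label{eq:triple}
h(u,v)=h(u,w)=h(v,w).
\end{equation}

Call a level set \emph{shared} if it meets two columns. By Lemma~\ref{lem:dF} applied to $X$, the value of $X$ on a shared level set is an atom of $\bar\mu$. Such a set therefore contains $w_l$ for arbitrarily large $l$. Given $u,v$ in this set, with $u$ in an earlier column than $v$, take $w_l,w_{l'}$ in the set with $l<l'$ large. By \eqref{eq:triple}, $h(u,v)=h(v,w_l)=h(w_l,w_{l'})$. So $h(u,v)$ is the same for all such pairs, and we put $\varepsilon=2h(u,v)-1$ on this level set. On level sets that are not shared, we put $\varepsilon=1$.

If $\varepsilon=0$ on a level set, all its points are tied, since two points of one column are both tied to a point of another column. There we put $Y=0$. For every other point, let $Y$ be the limit in Proposition~\ref{prop:Gnedin}, computed within the column of that point. Then $\rho$ is the lexicographic order of the keys \eqref{eq:key}. The array $(X,\varepsilon,Y)$ is defined from $\rho$ in a way that commutes with $W$, so its law is $W$-invariant. Lemma~\ref{lem:dF} completes the proof.
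\end{proof}

Let $\tau(q,n)=(q+1,n)$. For a cylinder event $A$, put $A_l=\{\rho:\rho^{\tau^l}\in A\}$, and define
\[
\hat\rho^{\pm}(A)=\lim_{N\to\infty}\frac1N\sum_{l=1}^N\one_{A_{\pm l}}(\rho).
\]
When these limits exist for all $A$, they define probability measures $\hat\rho^\pm$ on $\cX_\G$. These measures do not change when $\rho$ is replaced by $\rho^g$, $g\in W$.

If $P$ is invariant and dissociated, the strong law for finitely dependent stationary sequences gives
\begin{equation}\label{eq:LLN}
\hat\rho^+=\hat\rho^-=P\qquad P\text{-almost surely}.
\end{equation}
With Proposition~\ref{prop:paint}, this shows that $\cE$ is exactly the set of invariant dissociated laws. In particular, $\cE$ is weakly compact. It also shows that $P(\{\iota\})=0$ for $P\in\cE\setminus\{\delta_\iota\}$. Different palettes can give the same law, for instance by renaming the shared colors, so we state uniqueness in terms of measures on $\cE$.

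\subsection{Global and local jumps}

We consider measures $\Sigma$ on $\cE$ such that
\begin{equation}\label{eq:Sigma}
\Sigma(\{\delta_\iota\})=0\qquad\text{and}\qquad\int_\cE P(D)\,\Sigma(\dd P)<\infty .
\end{equation}
By \eqref{eq:D}, $\int P\,\Sigma(\dd P)$ is then a jump measure. In the unordered case, $\varrho_\theta(D)$ is within a factor $2$ of
\[
\sum_c\Big(\int x_c\,\dd\theta\Big)^2+\int\Big(1-\sum_cx_c^2-\sum_iy_i^2\Big)\,\dd\theta .
\]
The first term is the probability that points of two given columns are joined. The second is the probability that two points of one column are separated.

\begin{lemma}\label{lem:sep}
Every jump measure can be written in exactly one way as
\[
\kappa=\int_\cE P\,\Sigma(\dd P)+\kappa_0,
\]
where $\Sigma$ satisfies \eqref{eq:Sigma} and $\kappa_0$ is a jump measure carried by $\{\hat\rho^+=\delta_\iota\}$. Moreover, $\kappa_0(U_S\cap U_{S'})=0$ whenever every column of $S$ precedes every column of $S'$. In the unordered case, it suffices that $S$ and $S'$ have no column in common.
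\end{lemma}

\begin{proof}
Let $S\subset[-r,r]\times\N$ be finite, with $r$ a positive integer. Choose an increasing bijection $\gamma:\Q\to\Q\cap(r,\infty)$ that is the identity on $[r+1,\infty)$, and put $g(q,n)=(\gamma(q),n)$. The restriction of $\kappa$ to $U_S$ is finite and invariant under the elements of $W$ that fix $S$ pointwise. Its image under $\rho\mapsto\rho^g$ is therefore finite and $W$-invariant. This map does not change $\hat\rho^+$. By Proposition~\ref{prop:paint} and \eqref{eq:LLN}, $\hat\rho^+$ exists and belongs to $\cE$ almost everywhere on $U_S$, and hence $\kappa$-almost everywhere. The same holds for $\hat\rho^-$.

Let $A\subseteq U_S$ be an event determined by $\rho_{|S}$, and let $f\ge0$ be a bounded measurable function of $\hat\rho^+$. Some element of $W$ agrees with $\tau^{-l}$ on $S\cup\tau^lT$, so
\[
\int_{A\cap D_l}f\,\dd\kappa=\int_{A_{-l}\cap D}f\,\dd\kappa .
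\]
Both $A$ and $D$ have finite measure. Averaging over $l$ and using dominated convergence, we obtain
\[
\int_A\hat\rho^+(D)\,f\,\dd\kappa=\int_D\hat\rho^-(A)\,f\,\dd\kappa .
\]
By monotone convergence, this holds for unbounded $f\ge0$ as well. By \eqref{eq:D}, $P(D)>0$ for $P\in\cE\setminus\{\delta_\iota\}$. We may thus take $f=1/\hat\rho^+(D)$ on $\{\hat\rho^+\ne\delta_\iota\}$ and $f=0$ elsewhere. Let $\Sigma$ be the image of $\one_Df\,\dd\kappa$ under $\hat\rho^-$, with any mass at $\delta_\iota$ removed. Then
\[
\kappa(A\cap\{\hat\rho^+\ne\delta_\iota\})=\int_\cE P(A)\,\Sigma(\dd P).
\]
Such events $A$ determine the measures on both sides, and $A=D$ gives \eqref{eq:Sigma}. Let $\kappa_0$ be the restriction of $\kappa$ to the invariant set $\{\hat\rho^+=\delta_\iota\}$. This proves existence. In any such decomposition, \eqref{eq:LLN} shows that $\Sigma$ is the image of $\kappa$ under $\hat\rho^+$ away from $\delta_\iota$. This proves uniqueness.

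Finally, for $S,S'$ as in the statement, invariance gives $\kappa_0(U_S\cap U_{S'})=\kappa_0(U_S\cap(U_{S'})_l)$ for all large $l$. The averages of the right side converge to $\int_{U_S}\hat\rho^+(U_{S'})\,\dd\kappa_0=0$.
\end{proof}

\subsection{Partitions}

For $\pi\in\cP_\N$, let $\iota_q(\pi)$ be obtained from $\iota$ by splitting $C_q$ according to $\pi$. For a measure $m$, write $\iota_q(m)$ for its image. Let $\iota_{pq}$ be obtained from $\iota$ by merging $C_p$ and $C_q$.

\begin{theorem}\label{thm:P}
Exchangeable, consistent Markov processes on $\cP_\N$ correspond one-to-one to quadruples $(\Sigma,\nu,\ce,\cK)$, where $\Sigma$ satisfies \eqref{eq:Sigma}, $\nu$ satisfies \eqref{eq:nu}, and $\ce,\cK\ge0$. The process with these characteristics is the Lipschitz partition process driven by
\begin{equation}\label{eq:LIP}
\kappa=\int_\cE P\,\Sigma(\dd P)+\sum_{q\in\Q}\iota_q(\varrho_\nu+\ce\,\mathbf e)+\cK\sum_{p<q}\delta_{\iota_{pq}} .
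\end{equation}
\end{theorem}

\begin{proof}
Only finitely many terms of the two sums charge a given $U_S$, so \eqref{eq:LIP} is a jump measure. These terms live on disjoint subsets of $\{\hat\rho^+=\delta_\iota\}$. Uniqueness of the quadruple follows from Lemma~\ref{lem:sep} and Proposition~\ref{prop:Bertoin}.

It remains to identify the measure $\kappa_0$ of Lemma~\ref{lem:sep}. For $\kappa_0$-almost every $\rho$, any two altered pairs have a column in common.

Suppose first that $\rho$ separates two points $u,v\in C_q$. Then every altered pair meets $C_q$, so the other columns are neither split nor joined to one another. Fix $w\in C_q$. The events
\[
\{u\not\sim v,\ w\sim(p,1)\},\qquad p\ne q,
\]
are disjoint up to null sets, have equal measure, and lie in $U_{\{u,v\}}$, which has finite measure. They are therefore null. So $\rho=\iota_q(\pi)$ for some $\pi\ne\one$. The restriction of $\kappa_0$ to the event that $C_q$ is split is thus $\iota_q(m)$ for a measure $m$ on $\cP_\N$. By invariance, $m$ is exchangeable and does not depend on $q$. Proposition~\ref{prop:Bertoin} gives $m=\varrho_\nu+\ce\,\mathbf e$.

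Suppose now that $\rho$ splits no column. Any two merged pairs of columns intersect, so $\rho$ merges exactly one group of columns, of size two or three. For fixed $p\ne q$, the events that this group is $\{p,q,r\}$, $r\notin\{p,q\}$, are disjoint, have equal measure, and lie in $U_{\{(p,1),(q,1)\}}$. They too are null. Hence $\rho$ is some $\iota_{pq}$, and by invariance these points have a common finite mass $\cK$.
\end{proof}

\subsection{Ordered partitions}

A local jump of an ordered partition must also say where the pieces go. Let $\cO^*$ be the set of pairs $(z,\omega)$, where $\omega\in\cO_\N$ and $z:\N\to\{-1,0,1\}$ is nondecreasing along $\omega$. Call $(0,\one)$ \emph{neutral}. Define $\iota_q(z,\omega)\in\cO_\G$ from $\iota$ as follows. Order $C_q$ by $\omega$. Send its points with $z=-1$ before all other columns and those with $z=1$ after all other columns, and leave those with $z=0$ in the place of $C_q$.

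Let $\cE^*$ be the set of laws on $\cO^*$ obtained by drawing i.i.d.\ pairs $(z(n),Y(n))$ in $\{-1,0,1\}\times[0,1]$ and letting $\omega$ be their lexicographic order. We consider measures $\nu$ on $\cE^*$ such that
\begin{equation}\label{eq:nuO}
\nu(\{\delta_{(0,\one)}\})=0,\qquad\int_{\cE^*}P\big((z,\omega)_{|[2]}\text{ is not neutral}\big)\,\nu(\dd P)<\infty .
\end{equation}
Finally, for each $n$ there are four elements of $\cO^*$ in which $\N\setminus\{n\}$ is a block with $z=0$. The point $n$ goes to the front, just before this block, just after it, or to the back. Let $\mathbf e_1,\dots,\mathbf e_4$ be the counting measures on the elements of these four kinds.

\begin{theorem}\label{thm:O}
Exchangeable, consistent Markov processes on $\cO_\N$ correspond one-to-one to tuples $(\Sigma,\nu,c_1,\dots,c_4)$, where $\Sigma$ satisfies \eqref{eq:Sigma}, $\nu$ satisfies \eqref{eq:nuO}, and $c_i\ge0$. The process with these characteristics is the Lipschitz process driven by
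\begin{equation}\label{eq:LIO}
\kappa=\int_\cE P\,\Sigma(\dd P)+\sum_{q\in\Q}\iota_q(m),\qquad m=\int_{\cE^*}P\,\nu(\dd P)+\sum_{i=1}^4c_i\,\mathbf e_i .
\end{equation}
\end{theorem}

\begin{proof}
As before, \eqref{eq:LIO} is a jump measure, and the terms $\iota_q(m)$ live on disjoint subsets of $\{\hat\rho^+=\delta_\iota\}$. We must show that $\kappa_0$ has this form, and that $m$ determines $\nu$ and the $c_i$. We use the following observation twice.
\begin{itemize}
\item[$(\dagger)$] Let $J$ be an open interval with rational or infinite endpoints. A finite measure on $J$ is zero if it is invariant under the increasing bijections of $\Q$ with bounded support in $J$, extended continuously to $\mathbb R$.
\end{itemize}
Indeed, each compact subinterval of $J$ has infinitely many disjoint images.

\emph{All altered pairs meet one column.} The \emph{span} of a pair of points in columns $p\le q$ is the interval $[p,q]$. By Lemma~\ref{lem:sep}, for $\kappa_0$-almost every $\rho$ the spans of any two altered pairs intersect. Let $\alpha(\rho)$ be the supremum of their left endpoints. It belongs to the span of every altered pair. Fix a pair $\{u,v\}$ with span $[p,q]$. The restriction of $\kappa_0$ to $U_{\{u,v\}}$ is finite and invariant under the bijections in $(\dagger)$ for $J=(p,q)$. So $\alpha\in\{p,q\}$ almost everywhere on this event. Thus $\alpha$ is rational and every altered pair meets $C_\alpha$. The other columns remain intact and in their original order.

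\emph{There are three destinations.} Work on $\{\alpha=q\}$, fix $w\in C_q$, and put
\[
\beta=\sup\big(\{q\}\cup\{p>q:(p,1)\preceq w\}\big).
\]
For rational $p>q$, the event $\{\alpha=q,\ \beta>p\}$ is contained in $U_{\{w,(p,1)\}}$ up to a null set, so it has finite measure. By $(\dagger)$ with $J=(p,\infty)$, we have $\beta=\infty$ almost everywhere on it. Hence $\beta\in\{q,\infty\}$. So $w$ either precedes all columns to the right of $q$ or follows all of them. The symmetric statement holds on the left. It follows that $\rho=\iota_q(z,\omega)$ for some non-neutral $(z,\omega)$.

By invariance, $\kappa_0=\sum_q\iota_q(m)$ for one exchangeable measure $m$ on $\cO^*$. It gives no mass to the neutral element. It gives finite mass to the event that the restriction to $[n]$ is not neutral, because then $\iota_0(z,\omega)\in U_S$ for $S=(\{0\}\times[n])\cup\{(-1,1),(1,1)\}$.

\emph{Decomposition of $m$.} By Proposition~\ref{prop:Gnedin} and de Finetti's theorem applied to $(z(n),Y(n))$, every exchangeable probability measure on $\cO^*$ is a mixture of elements of $\cE^*$. These laws make disjoint sets of points independent. The proof of Lemma~\ref{lem:sep} therefore applies to $m$, with the points indexed by $\Q$, each point treated as a column, the neutral element in place of $\iota$, and $T$ a set of two points. It gives $m=\int P\,\nu(\dd P)+m_0$, with a unique $\nu$ satisfying \eqref{eq:nuO}. Moreover, $m_0$-almost everywhere, no two disjoint finite sets both have non-neutral restrictions.

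Consider an element with this last property. If $z(n)\ne0$, the restriction to $\N\setminus\{n\}$ is neutral, so $n$ alone goes to the front or the back. If $z\equiv0$, some pair $\{n,n'\}$ is not tied, so all other points lie in one block. At least one of $n,n'$ lies outside this block. If both did, there would be two disjoint untied pairs. So exactly one point is detached, just before or just after the rest. By exchangeability, $m_0=\sum_ic_i\mathbf e_i$, with unique finite constants $c_i$.
\end{proof}

We record a consequence for later use. With $w_l=(l,1)$ as before, put
\[
a(u)=\lim_{N\to\infty}\frac1N\sum_{l=1}^N\big(\one\{w_{-l}\prec u\}+\one\{u\prec w_l\}\big),
\]
and call $u$, and its block, \emph{anchored} if $a(u)>3/2$.

\begin{lemma}\label{lem:anchor}
Let $\kappa$ be a jump measure on $\cO_\G$. For $\kappa$-almost every $\rho$, the limits $a(u)$ exist, the anchored points form an interval of $\rho$, and anchored points in distinct columns are strictly ordered like their columns. Moreover, $\kappa(u\text{ is not anchored})\le4\kappa(D)$ for every $u$.
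\end{lemma}

\begin{proof}
We check the first statement for each term of \eqref{eq:LIO}. After a local jump, the anchored points are those not sent to the front or the back. Under $\varrho_\theta$, the marks of the $w_l$ are i.i.d.\ with law $\bar\mu=\int\mu\,\theta(\dd\mu)$. If $u$ has mark $(x,\varepsilon,y)$, the strong law gives $a(u)=1+\bar\mu(\{(x,1)\}\times[0,1])$ when $\varepsilon=1$, and $a(u)\le1$ otherwise. So the anchored points, if there are any, are those with $(X,\varepsilon)=(x,1)$ for one value of $x$. The first statement follows from \eqref{eq:key}.

For large $l$, each of the events $\{w_{-l}\succeq u\}$ and $\{u\succeq w_l\}$ has measure at most $\kappa(D)$. Fatou's lemma gives $\int(2-a(u))\,\dd\kappa\le2\kappa(D)$, and Markov's inequality finishes the proof.
\end{proof}

\begin{cor}\label{cor:order}
Forgetting the order of an exchangeable, consistent process on $\cO_\N$ gives an exchangeable, consistent process on $\cP_\N$. The process \eqref{eq:LIP} arises in this way if and only if
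\begin{equation}\label{eq:orderable}
\cK=0\qquad\text{and}\qquad\int_\cE\Big(\int\sum_cx_c\,\dd\theta\Big)\,\Sigma(\dd\varrho_\theta)<\infty .
\end{equation}
\end{cor}

\begin{proof}
Under an ordered paintbox, two points are tied if and only if their marks agree and either $\varepsilon=0$ or they share a column. This rule does not involve the order of the columns, and neither do the ties after a local jump. Hence forgetting the order in an ordered jump measure $\kappa'$, and discarding the mass at $\iota$, gives an unordered jump measure $\kappa$. By \eqref{eq:Qkappa} and the lumping criterion, $\kappa$ drives the projected process.

Let $V$ be the event that the block of $(0,1)$ meets another column. The inner integral in \eqref{eq:orderable} is $\varrho_\theta(V)$, so \eqref{eq:orderable} says that $\kappa(V)<\infty$. An anchored block lies in one column, so Lemma~\ref{lem:anchor} shows that this condition is necessary.

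Conversely, suppose that $\kappa(V)<\infty$. Attach independent uniform variables to the blocks of $\rho$. Place first the blocks that meet several columns, ordered by these variables. Then place the remaining blocks, ordered by column and, within a column, by these variables. The resulting measure on $\cO_\G$ is $W$-invariant and projects to $\kappa$. It alters any given pair with mass at most $\kappa(D)+2\kappa(V)$, so it is a jump measure.
\end{proof}

For a $\Lambda$-coalescent, \eqref{eq:orderable} reads $\int_{[0,1]}x^{-1}\Lambda(\dd x)<\infty$. In particular, Kingman's coalescent is not the projection of any exchangeable, consistent process on $\cO_\N$.

\subsection{Examples}

Write $b_c$ for the $c$th unit sequence.

\begin{example}[Fragmentation--coalescence]
For $s\in\Delta^\downarrow$, the palette $\sum_cs_c\delta_{(b_c,0)}+(1-\sum_cs_c)\delta_{(0,b_1)}$ merges whole blocks according to $\varrho_s$. The processes of \cite{Berestycki} are those for which $\Sigma$ is carried by such palettes.
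\end{example}

\begin{example}[Colonization]
For $0<p<1$, let $\theta_p$ be the point mass at $(pb_1,(1-p)b_1)$. Each element leaves its block with probability $p$, and all those who leave found one new block together. Any measure $\chi$ on $(0,1)$ with $\int p\,\chi(\dd p)<\infty$ gives a measure $\Sigma$ satisfying \eqref{eq:Sigma}. These jumps split and merge simultaneously and create new blocks, so for $\chi\neq0$ the process belongs neither to the class of \cite{Berestycki} nor to those of \cite{CP,LPP}.
\end{example}

\begin{example}[Shuffles]
In the ordered case, the constant $c_1$ alone gives the move-to-front chain. The point mass at the uniform law on the two marks $(0,1,0)$ and $(1,1,0)$ gives the inverse riffle shuffle.
\end{example}

\section{Infinite set-valued matrices}\label{sec:matrix}

Let the set of labels be $L=\N$ in the unordered case and $L=\Q$ in the ordered case. A \emph{labeled partition} is a map $\lambda:\N\to L$, with classes $\lambda_j=\lambda^{-1}(j)$. Comparing labels gives its projection $\cB(\lambda)\in\cX_\N$, and every element of $\cX_\N$ arises in this way.

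Following \cite{LPP}, a \emph{partition operator} is a matrix $M=(M_{ij})_{i,j\in L}$ of subsets of $\N$ whose columns are labeled partitions. It acts by
\[
(M\lambda)_i=\bigcup_{j\in L}(M_{ij}\cap\lambda_j).
\]
We write $M(j,n)=i$ when $n\in M_{ij}$, so that $(M\lambda)(n)=M(\lambda(n),n)$. These are exactly the \emph{strongly Lipschitz} maps of \cite{LPP}: the new label of $n$ depends only on its old label. The identity is $I(j,n)=j$.

\begin{defn}
A measure $\mu$ on partition operators is \emph{regular} if $\mu(\{I\})=0$, if $\mu(M(j,n)\ne j)<\infty$ for all $j,n$, and if for each $n$ the chain on $L$ with rates $\mu(M(j,n)=i)$, $i\neq j$, does not explode. It is \emph{exchangeable} if it is invariant under replacing $M(j,n)$ by $M(j,\sigma(n))$, for every finite permutation $\sigma$.
\end{defn}

For finite $L$, regularity is the condition imposed in \cite{LPP}. Given a regular $\mu$ and a Poisson point process $\{(t,M_t)\}$ with intensity $\dd t\otimes\mu$, the rule $\Lambda_t=M_t\Lambda_{t-}$ defines a process on $L^\N$, one coordinate at a time. We say that $\mu$ \emph{represents} a process $\Pi$ on $\cX_\N$ if, for every initial state $\lambda$, the process $\cB(\Lambda)$ has the law of $\Pi$ started from $\cB(\lambda)$. This is equivalent to
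\begin{equation}\label{eq:rep}
\mu\big(\cB(M\lambda)_{|[n]}=\eta\big)=Q_n\big(\cB(\lambda)_{|[n]},\eta\big)\qquad\text{for all }\lambda,\ n\text{ and }\eta\ne\cB(\lambda)_{|[n]} .
\end{equation}
Indeed, $\Lambda_{|[n]}$ is a non-explosive chain on a countable set. Condition \eqref{eq:rep} is sufficient by the lumping criterion, and necessary by differentiation at $t=0$.

\begin{theorem}\label{thm:M}
Let $\Pi$ be an exchangeable, consistent Markov process on $\cP_\N$ or $\cO_\N$, with jump measure $\kappa$.
\begin{enumerate}
\item[(i)] $\Pi$ is represented by a regular measure on partition operators.
\item[(ii)] This measure can be chosen exchangeable if and only if $\kappa$-almost every $\rho$ has no singleton block.
\end{enumerate}
\end{theorem}

In terms of \eqref{eq:LIP}, the condition in (ii) says that $\ce=0$, that $\sum_is_i=1$ for $\nu$-almost every $s$, and that $\Sigma$-almost every paintbox colors all points.

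The difficulty in the proof is that a jump may create infinitely many blocks when every label is already in use. Old blocks must then be moved to make room. Such jumps may occur at an infinite total rate, while each label may move only at a finite rate.

\begin{proof}
Index the columns of $\G$ by $L$, using any bijection $\Q\to\N$ in the unordered case.

\emph{Step 1: a reference set.} If $\kappa$-almost every $\rho$ has no singleton, let $R\subset\G$ be the union of the odd rows. Otherwise let $R=\G$. We claim that, for $\kappa$-almost every $\rho$,
\begin{equation}\label{eq:R}
\text{every block of }\rho\text{ meets }R,\qquad\text{and}\qquad\rho_{|R}\ne\iota_{|R}.
\end{equation}
Only the first case needs proof. There, the single-point terms in \eqref{eq:LIP} or \eqref{eq:LIO} vanish. So $\kappa$ is a mixture of probability laws that are invariant under permutations within each column. Under such a law, the indicators $\one\{u\sim v\}$, $v\in C_j\setminus\{u\}$, are exchangeable. If one of them equals $1$, then almost surely so does one with $v\in R$. As there are no singletons, each block meets $R$ in every column that it meets. An altered pair can therefore be replaced by an altered pair in $R$, which proves \eqref{eq:R}.

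Fix an enumeration of $R$. By \eqref{eq:R}, the sets $U_S$ with $S\subset R$ finite cover almost all of $\cX_\G$. Let $\bar\kappa$ be the product of $\kappa$ with Lebesgue measure on $[0,1]$, and write $(\rho,\xi)$ for a point of the product space. Up to a null set, we can cut this space into disjoint sets $K_1,K_2,\dots$, possibly empty, each determined by $(\rho_{|R},\xi)$ and each satisfying $\bar\kappa(K_r)\le1$.

\emph{Step 2: from labels to matrices.} Below we assign distinct labels in $L$ to the blocks of $\rho$, increasingly in the ordered case, by a measurable rule that uses only $(\rho_{|R},\xi)$. Let $M(j,n)$ be the label of the block containing $(j,2n)$. Let $\mu$ be the image of $\bar\kappa$ under $(\rho,\xi)\mapsto M$, with any mass at $I$ removed.

For $\lambda\in L^\N$, put $e(n)=(\lambda(n),2n)$. Then $\cB(\lambda)=\iota^e$ and $\cB(M\lambda)=\rho^e$, so \eqref{eq:rep} follows from \eqref{eq:Qkappa}. If $R$ consists of the odd rows, then permuting the even rows preserves $\bar\kappa$ and does not affect the rule. In that case $\mu$ is exchangeable.

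It remains to choose the rule so that $\mu$ is regular. It suffices to find sets $F_1\subseteq F_2\subseteq\cdots$ with union $L$, finite constants $B,B_1,B_2,\dots$, and events $E_{j,n}$ with $\bar\kappa(E_{j,n})\le B$, such that for $j\in F_k$,
\begin{equation}\label{eq:crit}
M(j,n)\in F_k\ \text{ outside }E_{j,n},\qquad\bar\kappa\big(\{M(j,n)\ne j\}\setminus E_{j,n}\big)\le B_k .
\end{equation}
Indeed, all rates are then finite. Jumps of the label of $n$ that come from the events $E_{j,n}$ occur at rate at most $B$, so only finitely many occur in bounded time. Between two of them, the label stays in one set $F_k$ and jumps at rate at most $B_k$. So there is no explosion.

\emph{Step 3: the unordered rule.} Partition $\N$ into infinite sets $H_1,H_2,\dots$. Let $s_r:\N\to\N$ fix every point outside $H_r$ and send the $i$th smallest element of $H_r$ to the $2i$th smallest. Then $s_r$ is injective, $s_r(j)\ge j$, and $\N\setminus s_r(\N)$ is infinite.

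On $K_r$, give a block $b$ that meets the first row the label
\[
\min\{s_r(j):(j,1)\in b\}.
\]
List the other blocks in order of first appearance in $R$, and give them the successive elements of $\N\setminus s_r(\N)$. Distinct blocks receive distinct labels.

For $j\in H_r$, put $E_{j,n}=K_r\cup\{(j,2n)\not\sim(j,1)\}$. This event has measure at most $1+\kappa(D)$. Outside it, the map in use fixes $j$, and the block of $(j,2n)$ contains $(j,1)$. Hence $M(j,n)\le j$, with strict inequality only if $(i,1)\sim(j,1)$ for some $i<j$. So \eqref{eq:crit} holds with $F_k=[k]$ and $B_k=k\,\kappa(D)$.

\emph{Step 4: the ordered rule.} Finitely supported sequences of rationals, ordered lexicographically, form a countable dense order without endpoints. We may therefore identify $L$ with the set of these sequences $j=(j_1,j_2,\dots)$. Put
\[
F_r=\{j:|j_1|<r,\ j_i=0\text{ for all }i>r\}.
\]
Fix a strictly increasing map $\phi:L\to\Q$ sending the zero sequence to $0$. For $|j_1|<r$, define
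\[
s_r(j)=\big(j_1,\dots,j_r,\phi(j_{r+1},j_{r+2},\dots),0,0,\dots\big).
\]
Let $s_r$ map $\{j_1\ge r\}$ strictly increasingly into $\{(x,0,0,\dots):r<x<r+1\}$, and treat $\{j_1\le-r\}$ symmetrically. Then $s_r:L\to F_{r+1}$ is strictly increasing and fixes $F_r$ pointwise.

Let $J_j$ be the set of sequences that agree with $s_r(j)$ in the first $r+1$ places. The $J_j$ are disjoint intervals, ordered like their indices. They all lie between $J_-=\{i\in L:i_1<-r-1\}$ and $J_+=\{i\in L:i_1>r+1\}$. Each of these intervals is order-isomorphic to $\Q$.

On $K_r$, label the blocks as follows. If $(j,1)$ is anchored, its block receives $s_r(j)$. The other anchored blocks in column $j$ receive labels in $J_j$. Unanchored blocks that precede all anchored blocks receive labels in $J_-$, and the remaining blocks receive labels in $J_+$. To make these choices, take the blocks in order of first appearance in $R$, and give each the first label of its interval, in a fixed enumeration, that is in the correct order with the labels already assigned. By Lemma~\ref{lem:anchor}, this is possible and the labeling is increasing. The rule uses only $(\rho_{|R},\xi)$, because the first row lies in $R$.

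Let $E_{j,n}$ be the event that $(j,1)$ is not anchored or that $(j,2n)\not\sim(j,1)$. By Lemma~\ref{lem:anchor}, it has measure at most $5\kappa(D)$. On $K_r\setminus E_{j,n}$ we have $M(j,n)=s_r(j)$. For $j\in F_k$, this label equals $j$ if $r\ge k$, and it lies in $F_{r+1}\subseteq F_k$ if $r<k$. So \eqref{eq:crit} holds with $B_k=k$. This completes the proof of (i) and of sufficiency in (ii).

\emph{Step 5: necessity in (ii).} Let $\mu$ be regular and exchangeable, and suppose that it represents $\Pi$. Choose $\lambda$ with every class $\lambda_j$, $j\in L$, infinite. Then $\cB(\lambda)$ is isomorphic to $\iota$. By \eqref{eq:rep} and \eqref{eq:Qkappa}, the image of $\mu$ under $M\mapsto\cB(M\lambda)$, away from $\cB(\lambda)$, is a copy of $\kappa$. It therefore suffices to show, for fixed $n\in\N$ and $i\in L$, that the event $\{(M\lambda)_i=\{n\}\}$ is $\mu$-null.

Put $j=\lambda(n)$ and pick $n'\in\lambda_i\setminus\{n\}$. On this event, $M(i,n')\ne i$, and the value $i$ occurs exactly once in the sequence
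\[
\big(M(j,l):l\in\lambda_j\setminus\{n'\}\big).
\]
The restriction of $\mu$ to $\{M(i,n')\ne i\}$ is finite and invariant under finite permutations that fix $n'$. Under this restriction the displayed sequence is exchangeable. By de Finetti's theorem, almost everywhere the value $i$ occurs in it either infinitely often or not at all. So the event is null.
\end{proof}

\begin{rmk}
The theorem asserts that a suitable directing measure exists, and this is also how the necessity part of \cite[Theorem~4.1]{LPP} should be read. A process does not determine its directing measure. For example, one may draw two independent copies of an exchangeable matrix and choose which to apply by looking at the label of element $1$. This leaves the rates unchanged, but the resulting Lipschitz map need not be strongly Lipschitz.
\end{rmk}

\section{Discrete-time processes}\label{sec:discrete}

In discrete time, the local terms disappear.

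\begin{cor}
Exchangeable, consistent Markov chains on $\cX_\N$ correspond one-to-one to probability measures $\Sigma$ on $\cE$. The chain is given by $\Pi_m=\rho_m*\Pi_{m-1}$, where $\rho_1,\rho_2,\dots$ are i.i.d.\ with law $\int P\,\Sigma(\dd P)$.
\end{cor}

\begin{proof}
The transition probabilities satisfy \eqref{eq:rates} for all $\eta$, including $\eta=\pi^\psi$. As in Proposition~\ref{prop:jump}, they correspond to a $W$-invariant probability measure on $\cX_\G$. By Proposition~\ref{prop:paint} this measure is a mixture over $\cE$, and by \eqref{eq:LLN} the mixing measure is the law of $\hat\rho^+$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Limits of processes with boundedly many blocks}

A process on partitions with at most $k$ blocks need not extend to $\cP_\N$. For instance, it may move a single element into another existing block, which Theorem~\ref{thm:P} excludes. The two classes are related as follows.

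\begin{prop}
The rates of the processes in Theorem~\ref{thm:P} are exactly the finite pointwise limits, as $k\to\infty$, of rates of exchangeable, consistent processes on partitions with at most $k$ blocks.
\end{prop}

\begin{proof}
Condition \eqref{eq:rates} passes to limits. Conversely, given $\Pi$, define a process that does the following at rate $\sqrt k$. It runs $\Pi$ for time $1/\sqrt k$, throws the resulting blocks independently and uniformly into $k$ boxes, and merges the blocks in each box. This process is exchangeable and consistent, and it has at most $k$ blocks. Its rate from $\pi$ to $\pi'\ne\pi$ on $[n]$ is
\[
\sqrt k\,\big(e^{Q_n/\sqrt k}(\pi,\pi')+O(n^2/k)\big),
\]
where $Q_n$ is regarded as a generator matrix. This tends to $Q_n(\pi,\pi')$.
\end{proof}

\subsection{Equilibrium}

Berestycki \cite{Berestycki} proved that a non-trivial fragmentation--coalescence process has a unique equilibrium. The classification shows that no assumption on the jumps is needed.

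\begin{prop}
An exchangeable, consistent process on $\cP_\N$ with $\kappa\ne0$ has a unique stationary law, and it converges to this law from every initial state.
\end{prop}

\begin{proof}
Suppose that two elements in different blocks are joined at a positive rate. By Theorem~\ref{thm:P}, either $\cK>0$ or $\Sigma$ charges paintboxes that use a shared color. In both cases, each finite restriction can reach $\one$ from every state. Otherwise blocks only split, and they do so at a positive rate, so each finite restriction is absorbed at the partition into singletons. Thus every finite restriction has a single closed communicating class and converges to its unique stationary law. These laws are compatible and determine the required law on $\cP_\N$.
\end{proof}

\end{document}
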